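\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,text={150mm,240mm},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\Large\textsc{Analyticity and Resolvent Estimates for the massless Spin-Boson Model without Multiscale Analysis}}
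\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ballesteros, Deckert and H\"anle showed that the ground-state eigenvalue and the resonance of the infrared-regularized massless Spin-Boson model, together with their eigenprojections, depend analytically on the coupling constant and the dilation parameter. They also confined the nearby spectrum to two cones and bounded the resolvent outside them. We give a short proof of all these results that needs neither multiscale analysis nor a renormalization map. It rests on one commutator estimate, for the operator that removes the boson of lowest energy. The conclusion is also stronger: the two cones contain the entire spectrum, and outside them the norm of the resolvent is at most $2$ divided by the distance to the cones.
\end{abstract}

\section{Introduction}

A two-level atom coupled weakly to a massless scalar field keeps a ground state, of energy $\lambda_0$, and its excited level becomes a resonance $\lambda_1$. Both numbers are eigenvalues of the complex dilated Hamiltonian $H^\theta$. Since bosons can have arbitrarily small energy, the unperturbed eigenvalues lie at the tips of half-lines of continuous spectrum, and the perturbation theory of isolated eigenvalues does not apply.

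The established constructions of such resonances pass through an infinite sequence of energy scales. One is the spectral renormalization of Bach, Fr\"ohlich and Sigal \cite{bfs3,bfs2}; see \cite{bbg} for a recent version. It was used to prove analyticity of ground states in \cite{gh,hh} and of resonances in \cite{bffs}. The other is Pizzo's multiscale method \cite{pizzo}, which was adapted to resonances in \cite{bbp} and to resonances of the infrared-critical Spin-Boson model in \cite{reker}. For the ground-state energy, cluster expansions give analyticity without a decomposition into scales \cite{a,ah}.

The work closest to ours is that of Ballesteros, Deckert and H\"anle \cite{bdh}, whose main results we reprove. They run two inductions over infrared cut-offs $\rho_n=\rho_0\rho^n$. The first propagates four properties and constructs the eigenvalues. The second follows a family of nested cones. Every step costs a large factor $\mathbf C$, so the resolvent bounds at scale $\rho_n$ contain $\mathbf C^{n+1}$, which has to be balanced against powers of $\rho_n$.

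Our proof uses the following observation. Remove from a state its softest boson, of momentum $k$. This moves the spectral parameter from $z$ to $z-e^{-\theta}|k|$, and so increases its distance from the cones by a fixed multiple of $|k|$. The error caused by the interaction is only of order $|g||k|$, because it involves no momenta larger than $|k|$. For small coupling $g$ the gain exceeds the error for all $k$ at once. As a result, a resolvent bound to the left of $z$ implies the same bound at $z$, \emph{with the same constant}. We fix an arbitrary infrared cut-off and carry this one inequality across the complex plane from left to right. This is the only induction in the paper, and neither the Hamiltonian nor the constant changes in it. The eigenvalues are found afterwards, as the vertices of the spectrum.

Several ingredients are borrowed. The operator that removes the softest boson is the adapted gradient of quantum stochastic calculus \cite{al}, with $1/|k|$ in the role of time, and Eq.~\eqref{iso} below is the It\^o isometry. Our commutator identity is a variant of the pull-through formula, whose use for soft-boson bounds on ground states goes back to \cite{fr,bfs99}. The function $F$ in Lemma~\ref{lem:disc} is the Feshbach--Schur function of a rank-one projection. The last step, in which analyticity is inherited from isolated eigenvalues by uniform convergence, is that of \cite{bdh}. Our contribution is the self-reproducing resolvent bound. The proofs use only textbook facts and no result of the papers just cited.

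The results are stated in Section~\ref{sec:main}. Section~\ref{sec:key} contains the key estimates, Section~\ref{sec:res} the resolvent and spectral estimates, and Section~\ref{sec:ana} the proof of analyticity.

\subsection{The Spin-Boson model}

Let $\cH=\C^2\otimes\mathcal F$, where $\mathcal F$ is the bosonic Fock space over $L^2(\R^3)$, with vacuum $\Omega$. On the standard basis $\varphi_0,\varphi_1$ of $\C^2$ put $K\varphi_i=e_i\varphi_i$ and $\sigma_1\varphi_i=\varphi_{1-i}$, where $0=e_0<e_1$. We write $\Phi_i=\varphi_i\otimes\Omega$ and $\omega(k)=|k|$.

Following \cite{gui}, we regard a vector of $\cH$ as a $\C^2$-valued function of a finite set $X\subset\R^3$, with
\[
\|\psi\|^2=\sum_{n\ge0}\frac1{n!}\int|\psi(\{k_1,\dots,k_n\})|^2\dd k_1\cdots\dd k_n .
\]
The field energy $H_f$ is then multiplication by $\sum_{p\in X}|p|$, and the creation and annihilation operators are
\begin{equation}\label{aa}
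(a(q)^*\psi)(X)=\sum_{p\in X}q(p)\,\psi(X\setminus p),\qquad
(a(\bar q)\psi)(X)=\int q(p)\,\psi(X\cup p)\dd p .
\end{equation}
The Hamiltonian of the model is $K+H_f+g\sigma_1(a(f)+a(f)^*)$, where $g\in\C$ and
\[
f(k)=e^{-k^2/\Lambda^2}|k|^{-1/2+\mu},\qquad \Lambda>0,\quad \mu\in(0,1/2).
\]

\subsubsection{Complex dilation}

For real $\theta$, let $U_\theta$ be the second quantization of the unitary map $q\mapsto e^{-3\theta/2}q(e^{-\theta}\,\cdot)$. Conjugation by $U_\theta$ turns the Hamiltonian into
\begin{gather}
H^\theta=K+e^{-\theta}H_f+g\sigma_1\big(a(\overline{f^\theta})+a(f^\theta)^*\big),\label{H}\\
f^\theta(k)=e^{-(1+\mu)\theta}\exp\big(-e^{-2\theta}k^2/\Lambda^2\big)\,|k|^{-1/2+\mu}.\notag
\end{gather}
These formulas define $H^\theta$, on the domain of $H_f$, for all $\theta$ in the rectangle $\mathcal Q=\{|\Re\theta|<10^{-3},\ |\Im\theta|<\pi/16\}$. Since $\mu>0$, there is a constant $c=c(\Lambda,\mu)$ such that
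\begin{equation}\label{c}
\|f^\theta\|\le c,\qquad \|f^\theta/\omega\|\le c,\qquad
\|\one_{\omega\le t}f^\theta/\omega\|\le c\,t^\mu\qquad(\theta\in\mathcal Q,\ t>0).
\end{equation}
We write $\nu=\Im\theta$, fix $\bnu\in(0,\pi/16)$, and set $\cS=\{\theta\in\mathcal Q:\nu>\bnu\}$. The open disc with center $z$ and radius $r$ is denoted by $D(z,r)$.

\subsubsection{Infrared cut-offs and symmetries}

Let $\tau(X)=\min_{p\in X}|p|$ be the energy of the softest boson, with $\tau(\emptyset)=\infty$. For $s\ge0$, let $E_s$ be multiplication by $\one_{\tau>s}$ and let $\cH_s=E_s\cH$. The Hamiltonian with infrared cut-off $s$ is
\[
H_s=E_sH^\theta|_{\cH_s},\qquad\text{with domain }\cD_s=\cD(H_f)\cap\cH_s .
\]
It is given by \eqref{H} with all momenta restricted to $|k|>s$. For $s=0$ it is $H^\theta$ itself.

We use two symmetries. First, let $\cH^i$ be the closed span of the vectors $\varphi_j\otimes\psi$, where $\psi$ has $n$ bosons and $j+n\equiv i \pmod 2$. The orthogonal decomposition $\cH=\cH^0\oplus\cH^1$ reduces every $H_s$. The vacuum component of a vector in $\cH^i$ is a multiple of $\Phi_i$.

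Second, $H_s$ is closed and $H_s^*\psi=\overline{H_s\bar\psi}$, with domain $\cD_s$ (see Appendix~\ref{app}). Hence $H_s$ and its resolvents are symmetric for the \emph{bilinear} form
\[
(\phi,\psi):=\langle\bar\phi,\psi\rangle .
\]
If $H_s-z$ is bounded below, that is, $\|(H_s-z)\psi\|\ge\varepsilon\|\psi\|$ for some $\varepsilon>0$, then so is its adjoint. Therefore
\begin{equation}\label{below}
z\notin\sigma(H_s)\quad\Longleftrightarrow\quad H_s-z\ \text{is bounded below}.
\end{equation}

\section{Main results}\label{sec:main}

For $m\ge4$ and $i\in\{0,1\}$ we set
\begin{gather*}
\cC_m(z)=\{z+xe^{-\ii\alpha}:\ x\ge0,\ |\alpha-\nu|\le\nu/m\},\\
B_i=\{z:\ |\Re z-e_i|\le \tfrac12e_1,\ |\Im z|\le\tfrac18e_1\sin\nu\},\\
g^{(m)}=\frac{\min(1,e_1)\sin(\bnu/m)}{31\,c},\qquad g_0=g^{(4)} .
\end{gather*}
The first result is proved in Section~\ref{sec:limit}.

\begin{proposition}[Ground state and resonance]\label{prop:ex}
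Let $\theta\in\cS$, $|g|<g_0$ and $i\in\{0,1\}$. For every $s>0$, the set $\sigma(H_s)\cap B_i$ has a unique point $\lambda_{i,s}$ of largest imaginary part. It is an isolated, algebraically simple eigenvalue. Let $P_{i,s}$ be its Riesz projection, extended by zero to $\cH$. Then the limits
\[
\lambda_i=\lim_{s\to0}\lambda_{i,s},\qquad P_i=\lim_{s\to0}P_{i,s}
\]
exist, and $P_i$ is a rank-one projection onto $\ker(H^\theta-\lambda_i)$. With a constant $C=C(c,\bnu)$,
\begin{equation}\label{rates}
|\lambda_i-e_i|\le c|g|,\qquad
|\lambda_i-\lambda_{i,s}|\le c|g|s^{1+\mu},\qquad
\|P_i-P_{i,s}\|\le C|g|s^\mu .
\end{equation}
\end{proposition}

The following theorem is proved in Section~\ref{sec:ana}.

\begin{theorem}[Analyticity]\label{thm:ana}
The maps $(g,\theta)\mapsto\lambda_i$ and $(g,\theta)\mapsto P_i$ are jointly analytic on $D(0,g_0)\times\cS$, the second in operator norm. Moreover, $\lambda_i$ does not depend on $\theta$.
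\end{theorem}

The remaining two statements are proved in Section~\ref{sec:limit}.

\begin{theorem}[Resolvent and spectral estimates]\label{thm:res}
Let $m\ge4$, $\theta\in\cS$ and $|g|<g^{(m)}$. Then $\sigma(H^\theta)\subset\cC_m(\lambda_0)\cup\cC_m(\lambda_1)$, and for every $z\in\C$ outside these cones
\[
\Big\|\frac1{H^\theta-z}\Big\|\le\frac{2}{\dist\big(z,\cC_m(\lambda_0)\cup\cC_m(\lambda_1)\big)} .
\]
\end{theorem}

\begin{corollary}[Local estimates]\label{cor}
Under the same assumptions, $\sigma(H^\theta)\cap B_i\subset\cC_m(\lambda_i)$, and for $0<s\le1$
\begin{align}
\Big\|\frac1{H^\theta-z}\Big\|&\le\frac{10}{\sin\bnu}\,\frac1{\dist(z,\cC_m(\lambda_i))},
&&z\in B_i\setminus\cC_m(\lambda_i),\label{loc1}\\
\Big\|\frac1{H^\theta-z}\Big\|&\le\frac{20}{\sin\bnu}\,\frac1{\dist(z,\cC_m(\lambda_{i,s}))},
&&z\in B_i\setminus\cC_m(\lambda_{i,s}-s^{1+\mu/4}e^{-\ii\nu}).\label{loc2}
\end{align}
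\end{corollary}

\begin{remark}
These statements contain Proposition 2.1 and Theorems 2.3, 2.5, 2.6 and 2.7 of \cite{bdh}. The box $B_i^{(1)}$ used there is $B_i$ with a strip removed at the bottom, and $\lambda_i^{(n)}$ is the highest point of $\sigma(H_{\rho_n})$ in it. Thus $\lambda_i^{(n)}=\lambda_{i,\rho_n}$ and $P_i^{(n)}\otimes P_{\Omega^{(n,\infty)}}=P_{i,\rho_n}$. In place of the constants in \eqref{loc1} and \eqref{loc2}, that paper has $16\mathbf C^{n+1}$ and $8\mathbf C^{n+1}$, with $\mathbf C\ge10^6\sin(\bnu/2)^{-3}$, and it states \eqref{loc1} only outside the larger cone $\cC_m(\lambda_i-2\rho_n^{1+\mu/4}e^{-\ii\nu})$. Like \cite{bdh}, we do not treat the critical case $\mu=0$.
\end{remark}

\section{Key estimates}\label{sec:key}

\subsection{Notation}

Fix $m\ge4$, $\theta\in\cS$ and $|g|<g^{(m)}$, and put
\[
\zeta=e^{-\theta},\qquad v=gf^\theta,\qquad \cC=\cC_m(0),\qquad \kappa=\tfrac15|\zeta|\sin(\nu/m).
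\]
By \eqref{c} and $|\zeta|\ge30/31$,
\begin{equation}\label{small}
3\|v/\omega\|\le\tfrac12\kappa,\qquad \|v\|\le\tfrac1{20}e_1\sin\nu .
\end{equation}
No other smallness condition will be needed. In this section $s\ge0$ is fixed. We write $H=H_s$, $\cD=\cD_s$ and $R(z)=(H-z)^{-1}$. All vectors lie in $\cH_s$ and all momenta satisfy $|k|>s$. We denote by $\psi^\perp$ the vector $\psi$ with its vacuum component removed.

\subsection{Removing the softest boson}

Define
\[
(J_k\psi)(X)=\one_{|k|<\tau(X)}\,\psi(X\cup k).
\]
Almost every set of $n+1$ momenta has exactly one softest element, which can occupy any of $n+1$ positions. Hence, for every measurable $w\ge0$,
\begin{equation}\label{iso}
\int w(|k|)^2\|J_k\psi\|^2\dd k=\|w(\tau)\psi^\perp\|^2 .
\end{equation}

\begin{lemma}\label{lem:comm}
Let $\psi\in\cD$. Then $J_k\psi\in\cD$ for almost every $k$. Set
\[
Y_k\psi=J_kH\psi-(H+\zeta|k|)J_k\psi .
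\]
If $\beta=0$, or if $\beta=\frac12$ and $\psi=\psi^\perp$, then
\[
\Big(\int|k|^{2\beta-2}\|Y_k\psi\|^2\dd k\Big)^{1/2}\le3\|v/\omega\|\,\|\tau^\beta\psi\| .
\]
\end{lemma}

\begin{proof}
We have $J_kH_f\psi=(H_f+|k|)J_k\psi$ pointwise. With \eqref{iso}, this gives the first claim. It also shows that only the interaction contributes to $Y_k$. We compare the two sides at $X$, using \eqref{aa}.

In the creation term, the summand $p=k$ occurs only in $J_kH\psi$. A summand $p\in X$ carries the factor $\one_{|k|<\tau(X)}$ in $J_kH\psi$ and the factor $\one_{|k|<\tau(X\setminus p)}$ in $HJ_k\psi$. These agree if $|p|>|k|$, and the first vanishes otherwise. In the annihilation term, the integral runs over all $p$ in $J_kH\psi$ and over $|p|>|k|$ in $HJ_k\psi$. Thus, for almost every $k$,
\[
\sigma_1Y_k\psi=v(k)\one_{\tau>|k|}\psi-a(\one_{\omega\le|k|}v)^*J_k\psi+\int_{|p|<|k|}v(p)\,J_kJ_p\psi\dd p .
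\]

Each of the three terms contributes at most $\|v/\omega\|\,\|\tau^\beta\psi\|$. For the first, use $|k|^\beta\|\one_{\tau>|k|}\psi\|\le\|\tau^\beta\psi\|$. For the second, $J_k\psi$ contains no boson of energy at most $|k|$, so
\[
\|a(\one_{\omega\le|k|}v)^*J_k\psi\|=\|\one_{\omega\le|k|}v\|\,\|J_k\psi\|\le|k|\,\|v/\omega\|\,\|J_k\psi\|,
\]
and \eqref{iso} applies. In the third, $|k|^{\beta-1}\le|p|^{\beta-1}$. Minkowski's inequality and \eqref{iso} in the variable $k$ bound its contribution by
\[
\int|v(p)|\,|p|^{\beta-1}\|J_p\psi\|\dd p\le\|v/\omega\|\,\|\tau^\beta\psi\|,
\]
where the last step is the Cauchy--Schwarz inequality and \eqref{iso} in the variable $p$.
\end{proof}

\begin{definition}
Let $\delta\ge0$. A point $z\in\C$ is \emph{$\delta$-admissible} if
\[
\|(H-z+\zeta t)\psi\|\ge(\delta+2\kappa t)\|\psi\|\qquad\text{for all }t>s,\ \psi\in\cD .
\]
\end{definition}

This condition concerns only the points $z-\zeta t$, which lie to the left of $z$. The next lemma turns it into information at $z$.

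\begin{lemma}\label{lem:apriori}
Let $z$ be $\delta$-admissible, $\psi\in\cD$ and $\phi=(H-z)\psi$. On vectors without vacuum component define the multiplication operators
\[
A=\delta+\kappa\tau,\qquad T=\frac{A}{\kappa\tau}\ge1 .
\]
\begin{enumerate}
\item[(i)] We have $\|T\psi^\perp\|\le\kappa^{-1}\|\tau^{-1}\phi^\perp\|+\frac12\|\psi\|$.
\item[(ii)] If $\psi=\psi^\perp$, then $\|A^{1/2}\psi\|\le\|A^{-1/2}\phi^\perp\|$.
\item[(iii)] If $0\ne\psi\in\cH^i$ and $\phi^\perp=0$, then $\psi$ is a multiple of a vector $\Phi_i+\xi$ with $\xi=\xi^\perp$ and $\|\xi\|^2\le\|T\xi\|^2\le\frac13$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(H-z+\zeta|k|)J_k\psi=J_k\phi-Y_k\psi$, admissibility gives
\begin{equation}\label{pointwise}
(\delta+2\kappa|k|)\,\|J_k\psi\|\le\|J_k\phi\|+\|Y_k\psi\| .
\end{equation}
For (i), divide by $\kappa|k|$ and take the $L^2$-norm in $k$. Then use \eqref{iso}, Lemma~\ref{lem:comm} with $\beta=0$, and \eqref{small}.

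For (ii), multiply \eqref{pointwise} by $\|J_k\psi\|$ and integrate. The Cauchy--Schwarz inequality and the same three facts, now with $\beta=\frac12$, yield
\[
\|A^{1/2}\psi\|^2+\kappa\|\tau^{1/2}\psi\|^2\le\|A^{-1/2}\phi^\perp\|\,\|A^{1/2}\psi\|+\tfrac12\kappa\|\tau^{1/2}\psi\|^2 .
\]
The left side is finite, because $\tau\le H_f$ away from the vacuum. This proves (ii).

In case (iii), part (i) reads $\|T\psi^\perp\|\le\frac12\|\psi\|$. Hence the vacuum component of $\psi$ is not zero, and we may normalize $\psi=\Phi_i+\xi$. Then $4\|T\xi\|^2\le1+\|\xi\|^2\le1+\|T\xi\|^2$.
\end{proof}

\subsection{Consequences for eigenvalues and resolvents}

A vector is \emph{of type $i$} if it equals $\Phi_i+\xi$ with $\xi=\xi^\perp$ and $\|\xi\|^2\le\frac13$. Two such vectors $\Psi,\Psi'$ satisfy
\begin{equation}\label{pair}
|(\Psi,\Psi')-1|\le\tfrac13 .
\end{equation}
An eigenvalue is \emph{of type $i$} if it has an eigenvector of type $i$. This notion does not depend on $m$.

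\begin{lemma}\label{lem:type}
$H$ has at most one eigenvalue $\lambda$ of type $i$, and it satisfies $|\lambda-e_i|\le\|v\|$. Every $0$-admissible eigenvalue is of type $0$ or $1$ and has a one-dimensional eigenspace.
\end{lemma}

\begin{proof}
Eigenvectors with different eigenvalues satisfy $(\Psi,\Psi')=0$, so \eqref{pair} gives uniqueness. Next, $\lambda-e_i=((H-e_i)\Phi_i,\Psi)=(\varphi_{1-i}\otimes v,\xi)$, which gives the bound. As $2\|v\|<e_1$, no eigenvalue is of both types.

An eigenspace is the sum of its intersections with $\cH^0$ and $\cH^1$. Let the eigenvalue be $0$-admissible and let the intersection with $\cH^i$ be nonzero. By Lemma~\ref{lem:apriori}(iii), the eigenvalue is of type $i$, and the vectors in this intersection are determined by their vacuum components. So exactly one intersection is nonzero, and it is one-dimensional.
\end{proof}

The point of the next lemma is that its conclusion contains the same $\delta$ as its hypothesis.

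\begin{lemma}\label{lem:disc}
Let $\delta>0$ and let $z_0$ be $\delta$-admissible. Suppose that every point of $D(z_0,2\delta)$ is $0$-admissible and lies outside $\sigma(H)$. Then $\|R(z_0)\|\le1/\delta$.
\end{lemma}

\begin{proof}
It suffices to work in one of the spaces $\cH^i$. For $z$ in the disc, Lemma~\ref{lem:apriori}(iii) gives
\[
R(z)\Phi_i=h(z)\Psi(z),\qquad h(z)=(\Phi_i,R(z)\Phi_i)\ne0,
\]
with $\Psi(z)$ of type $i$. Since $h'=(R\Phi_i,R\Phi_i)=h^2(\Psi,\Psi)$, the analytic function $F=1/h$ satisfies $|F'+1|\le\frac13$ by \eqref{pair}. On a circle $|z-z_0|=r<2\delta$ we therefore have $|F(z)+z-z_0|\le|F(z_0)|+r/3$. As $F$ has no zeros, Rouch\'e's theorem forces $|F(z_0)|\ge2r/3$. Letting $r\to2\delta$, we get
\begin{equation}\label{hbound}
\delta\,|h(z_0)|\le\tfrac34 .
\end{equation}

From now on $z=z_0$, and we write $\Psi=\Phi_i+\xi$. Given $\phi=\phi_0\Phi_i+\phi^\perp\in\cH^i$, define $\chi$ by
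\[
R\phi=h\,(\Psi,\phi)\,\Psi+\chi .
\]
Then $\chi=\chi^\perp$, because $(\Phi_i,R\phi)=(R\Phi_i,\phi)=h\,(\Psi,\phi)$. Moreover, $(H-z_0)\chi=\phi-(\Psi,\phi)\Phi_i$. Parts (ii) and (iii) of Lemma~\ref{lem:apriori} give, respectively,
\begin{gather*}
|(\phi,\chi)|\le\|A^{-1/2}\phi^\perp\|^2,\\
|(\Psi,\phi)|^2\le\big(|\phi_0|+\|T\xi\|\,\|T^{-1}\phi^\perp\|\big)^2\le\tfrac43\big(|\phi_0|^2+\|T^{-1}\phi^\perp\|^2\big).
\end{gather*}
Now $\delta A^{-1}=1-T^{-1}$ and $T\ge1$. Together with \eqref{hbound}, this yields
\[
\delta\,|(\phi,R\phi)|\le|\phi_0|^2+\big\langle\phi^\perp,(1-T^{-1}+T^{-2})\phi^\perp\big\rangle\le\|\phi\|^2 .
\]
Finally, the bilinear form $(\phi,R\phi')$ is symmetric. For unit vectors $\phi,\phi'\in\cH^i$, polarization gives $4\delta|(\phi,R\phi')|\le\|\phi+\phi'\|^2+\|\phi-\phi'\|^2=4$.
\end{proof}

\section{Resolvent and spectral estimates}\label{sec:res}

We begin with two geometric facts. The cone $\cC$ is convex, its nonzero points have positive real part, and it contains $D(\zeta t,5\kappa t)$ for every $t>0$. If $G+\cC\subset G$ and $D(z,d)$ misses $G$, then so does $D(z,d)-D(\zeta t,5\kappa t)$. Hence
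\begin{equation}\label{gain}
\dist(z-\zeta t,G)\ge\dist(z,G)+5\kappa t\qquad\text{if } G+\cC\subset G\text{ and }\dist(z,G)>0 .
\end{equation}
The second fact is
\begin{equation}\label{sep}
\dist(B_i,\lambda+\cC)\ge\tfrac15e_1\sin\nu\qquad\text{if }|\lambda-e_{1-i}|\le\|v\| .
\end{equation}
By \eqref{small}, it suffices to check that $\dist(B_i,e_{1-i}+\cC)\ge\frac14e_1\sin\nu$. For $i=0$, compare real parts. For $i=1$, the function $\Im(e^{3\ii\nu/4}z)$ is nonpositive on $\cC$, while on $B_1$ it is at least $\frac12e_1\sin(3\nu/4)-\frac18e_1\sin\nu\ge\frac14e_1\sin\nu$.

\subsection{Estimates at a fixed infrared cut-off}\label{sec:fixed}

In this subsection $s>0$ is fixed, $H=H_s$, and
\[
\Gamma=\sigma(H)+\cC .
\]
By Appendix~\ref{app}, there is $b_0\in\R$ with $\Re\langle\psi,H\psi\rangle\ge b_0\|\psi\|^2$. Thus
\begin{equation}\label{start}
\|(H-z)\psi\|\ge(b_0-\Re z)\|\psi\|,
\end{equation}
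and $\sigma(H)\subset\{\Re z\ge b_0\}$ by \eqref{below}. We first bound the resolvent in terms of $\Gamma$, and only then determine this set.

\begin{proposition}\label{prop:slide}
For all $z\in\C$ and $\psi\in\cD$,
\[
\|(H-z)\psi\|\ge\tfrac12\dist(z,\Gamma)\,\|\psi\| .
\]
\end{proposition}

\begin{proof}
Let $d_b(z)$ be the distance from $z$ to $\Gamma\cup\{w:\Re w\ge b\}$, and consider the statement
\begin{equation}\label{claim}
\|(H-z)\psi\|\ge\tfrac12d_b(z)\|\psi\|\qquad\text{for all }z\in\C,\ \psi\in\cD .
\end{equation}
It holds for $b=b_0$ by \eqref{start}. Assume it for some $b$, and put $b'=b+\kappa s$. If $d_{b'}(z)>0$ and $t>s$, then \eqref{gain} gives
\[
d_b(z-\zeta t)\ge d_{b'}(z-\zeta t)-\kappa s\ge d_{b'}(z)+4\kappa t .
\]
By \eqref{claim}, every such $z$ is $\frac12d_{b'}(z)$-admissible. It also lies outside $\sigma(H)\subset\Gamma$. So whenever $d_{b'}(z_0)>0$, Lemma~\ref{lem:disc} applies with $2\delta=d_{b'}(z_0)$. This proves \eqref{claim} for $b'$. Hence \eqref{claim} holds for $b=b_0+n\kappa s$ and all $n$, and we let $n\to\infty$.
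\end{proof}

\begin{proposition}\label{prop:vertex}
For $i=0,1$, the operator $H$ has an eigenvalue $\lambda_{i,s}$ with an eigenvector $\Psi_{i,s}$ of type $i$, and
\[
\Gamma=\cC_m(\lambda_{0,s})\cup\cC_m(\lambda_{1,s}).
\]
Each $\lambda_{i,s}$ is $0$-admissible and isolated in $\sigma(H)$, with Riesz projection
\begin{equation}\label{P}
P_{i,s}=\frac{(\Psi_{i,s},\,\cdot\,)}{(\Psi_{i,s},\Psi_{i,s})}\,\Psi_{i,s}.
\end{equation}
\end{proposition}

\begin{proof}
Call $\lambda$ a \emph{vertex} if $\sigma(H)\cap(\lambda-\cC)=\{\lambda\}$. For $z\in\Gamma$, the set $\sigma(H)\cap(z-\cC)$ is compact and nonempty, and any of its points of least real part is a vertex. So $\Gamma$ is the union of the cones $\lambda+\cC$ over all vertices.

Let $\lambda$ be a vertex. Then $\Gamma\cap(\lambda-\cC)=\{\lambda\}$, so the discs $D(\lambda-\zeta t,5\kappa t)$ miss $\Gamma$. By Proposition~\ref{prop:slide}, $\lambda$ is $0$-admissible. Since $\tau>s$, Lemma~\ref{lem:apriori}(ii) gives
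\[
\|(H-\lambda)\psi\|\ge\kappa s\|\psi\|\qquad\text{if }\psi=\psi^\perp\in\cD .
\]
It follows that
\begin{quote}
$(*)$\quad every sequence of unit vectors $\psi_n\in\cD$ with $(H-\lambda)\psi_n\to0$ has a subsequence converging to an eigenvector with eigenvalue $\lambda$.
\end{quote}
Indeed, along a subsequence the vacuum components converge in $\C^2$. Then $(H-\lambda)\psi_n^\perp$ converges, hence so does $\psi_n^\perp$, and $H$ is closed.

By \eqref{below} such a sequence exists, so $\lambda$ is an eigenvalue. By Lemma~\ref{lem:type}, every vertex is of type $0$ or $1$, and there is at most one of each type. Both types occur. For Proposition~\ref{prop:slide} gives
\begin{equation}\label{near}
\dist(e_i,\Gamma)\le2\|(H-e_i)\Phi_i\|\le2\|v\|,
\end{equation}
which would contradict \eqref{sep} and \eqref{small} if there were no vertex of type $i$.

Finally, let $\lambda=\lambda_{i,s}$, and let $P$ be the right side of \eqref{P}. It is a projection onto $\ker(H-\lambda)$ and commutes with $H$. By $(*)$, $H-\lambda$ is bounded below on $\cD\cap\ker P$. So for $z\ne\lambda$ close to $\lambda$, the operator $H-z$ is bounded below, hence invertible, and $R(z)-(\lambda-z)^{-1}P$ stays bounded as $z\to\lambda$. Thus $\lambda$ is isolated and $P$ is its Riesz projection.
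\end{proof}

\subsection{Removal of the infrared cut-off}\label{sec:limit}

\begin{proof}[Proof of Proposition~\ref{prop:ex} and Theorem~\ref{thm:res}]
By Lemma~\ref{lem:type}, the eigenvalue $\lambda_{i,s}$ of Proposition~\ref{prop:vertex} lies in $B_i$ and does not depend on $m$. By \eqref{sep}, $\sigma(H_s)\cap B_i\subset\cC_m(\lambda_{i,s})$. So $\lambda_{i,s}$ is the unique highest point of this set.

We drop the index $i$ and put $\epsilon_t=c|g|t^\mu$. For $0\le s<t$ we have $\Psi_t\in\cD_s$ and
\begin{equation}\label{u}
H_s\Psi_t=\lambda_t\Psi_t+u,\qquad u=\sigma_1a(\one_{s<\omega\le t}v)^*\Psi_t .
\end{equation}
In $u$ the newly created boson is the softest one. Hence, by \eqref{c},
\[
t^{-1}\|u\|\le\|\tau^{-1}u\|\le\epsilon_t\|\Psi_t\| .
\]
Let $s>0$. Pairing \eqref{u} with $\Psi_s$ gives $(\lambda_s-\lambda_t)(\Psi_s,\Psi_t)=(\Psi_s^\perp,u)$. By \eqref{pair} and $\|\Psi_s^\perp\|\,\|\Psi_t\|\le\frac23$,
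\begin{equation}\label{cauchy1}
|\lambda_s-\lambda_t|\le t\epsilon_t .
\end{equation}
The vector $\chi=\Psi_t-\Psi_s$ has no vacuum component, and $(H_s-\lambda_s)\chi=(\lambda_t-\lambda_s)\Psi_t+u$. Since $\tau>t$ on the support of $\Psi_t$, Lemma~\ref{lem:apriori}(i) with $\delta=0$ gives
\begin{equation}\label{cauchy2}
\|\Psi_t-\Psi_s\|\le\frac{2\epsilon_t}{\kappa}\big(\|\Psi_t^\perp\|+\|\Psi_t\|\big)\le\frac{4\epsilon_t}{\kappa}.
\end{equation}

We restore the index $i$. By \eqref{cauchy1} and \eqref{cauchy2}, $\lambda_{i,t}$ converges to a number $\lambda_i$ as $t\to0$, and $\Psi_{i,t}$ converges to a vector $\Psi_i$ of type $i$. Since $H^\theta$ is closed, \eqref{u} with $s=0$ gives $H^\theta\Psi_i=\lambda_i\Psi_i$. By \eqref{pair}, the expression \eqref{P} is a Lipschitz function on vectors of type $i$. So $P_{i,t}$ converges in norm to a projection $P_i$ onto $\C\Psi_i$. The bounds \eqref{rates} follow from Lemma~\ref{lem:type}, from \eqref{cauchy1}, and from \eqref{cauchy2} with $m=4$.

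For $\psi\in\cD(H_f)$ we have $E_s\psi\to\psi$ in the graph norm of $H_f$, and hence $H_sE_s\psi\to H^\theta\psi$. Apply Propositions~\ref{prop:slide} and~\ref{prop:vertex} to $E_s\psi$ and let $s\to0$. We obtain
\[
\|(H^\theta-z)\psi\|\ge\tfrac12\dist\big(z,\cC_m(\lambda_0)\cup\cC_m(\lambda_1)\big)\,\|\psi\| .
\]
By \eqref{below}, this is Theorem~\ref{thm:res}. In the same way, the $0$-admissibility of $\lambda_{i,s}$ for $H_s$ passes to $\lambda_i$ and $H^\theta$. Lemma~\ref{lem:type} then shows that $\ker(H^\theta-\lambda_i)=\C\Psi_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $z\in B_i$ we have $\dist(z,\cC_m(\lambda_i))\le|z-\lambda_i|\le e_1$. With \eqref{sep}, this gives
\[
\dist\big(z,\cC_m(\lambda_0)\cup\cC_m(\lambda_1)\big)\ge\tfrac15\sin\nu\,\dist(z,\cC_m(\lambda_i)).
\]
The spectral inclusion and \eqref{loc1} now follow from Theorem~\ref{thm:res}. For $r>0$, the cone $\cC-re^{-\ii\nu}$ contains $\cC+D(0,r\sin(\nu/m))$. So for $z$ as in \eqref{loc2}, by \eqref{rates},
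\[
\dist(z,\cC_m(\lambda_{i,s}))\ge s^{1+\mu/4}\sin(\nu/m)\ge2|\lambda_i-\lambda_{i,s}| .
\]
Hence $\dist(z,\cC_m(\lambda_i))\ge\frac12\dist(z,\cC_m(\lambda_{i,s}))>0$, and \eqref{loc1} implies \eqref{loc2}.
\end{proof}

\section{Analyticity}\label{sec:ana}

\begin{proof}[Proof of Theorem~\ref{thm:ana}]
Fix $i$ and $s>0$. For $x=(g,\theta)\in D(0,g_0)\times\cS$, write $H(x)$, $\lambda(x)$, $\Psi(x)$ and $P(x)$ for the objects of Proposition~\ref{prop:vertex}. By Appendix~\ref{app}, $H(x)$ is analytic as a bounded operator from $\cD_s$ to $\cH_s$. The identity
\[
\big(\lambda(y)-\lambda(x)\big)\big(\Psi(x),\Psi(y)\big)=\big((H(y)-H(x))\Psi(x),\Psi(y)\big)
\]
and \eqref{pair} show that $\lambda$ is continuous.

Take a small circle $\gamma$ about $\lambda(x)$ that separates it from the rest of $\sigma(H(x))$. For $y$ near $x$, a Neumann series shows that the projection
\[
-\frac1{2\pi\ii}\oint_\gamma\frac{\mathrm dz}{H(y)-z}
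\]
is well defined and analytic in $y$, and so has rank one. Since $\gamma$ encloses $\lambda(y)$, this projection is $P(y)$. Therefore $P$ is analytic, and so is
\[
\lambda=\frac{(H\Phi_i,P\Phi_i)}{(\Phi_i,P\Phi_i)},
\]
whose denominator equals $1/(\Psi,\Psi)\neq0$. By \eqref{rates}, the convergence as $s\to0$ is uniform on $D(0,g_0)\times\cS$. Hence $\lambda_i$ and $P_i$ are analytic.

For small real $r$ we have $H^{\theta+r}=U_rH^\theta U_r^{-1}$, and $U_r$ maps vectors of type $i$ to vectors of type $i$. Lemma~\ref{lem:type} gives $\lambda_i(g,\theta+r)=\lambda_i(g,\theta)$. So $\partial_\theta\lambda_i=0$ on the connected set $\cS$.
\end{proof}

\begin{remark}[The ground-state energy]
For $i=0$ the argument extends to all $\theta\in\mathcal Q$. Replace the half-angle $\nu/m$ by $\pi/8$ in the definitions of $\cC$ and $\kappa$. For $|g|<g_0$, the first bound in \eqref{small} still holds, and $\|v\|\le\frac1{20}e_1\sin(\pi/16)$. Only \eqref{sep} is lost. Comparing real parts in \eqref{near} still forces a vertex of type $0$. There is no vertex of type $1$, because now $\cC\supset D(e_1,e_1\sin(\pi/16))$. Thus $\Gamma=\lambda_{0,s}+\cC$, and the limit $s\to0$ and the proof above go through for $i=0$. So $\lambda_0$ is constant on $\mathcal Q$, and $\sigma(H^\theta)\subset\lambda_0+\cC$. Taking $\theta=0$ and $g$ real, we see that $\lambda_0$ is real and is the bottom of the spectrum of the undilated Hamiltonian.
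\end{remark}

\appendix
\section{Closedness and standard estimates}\label{app}

The Cauchy--Schwarz inequality and the canonical commutation relations give the familiar bounds
\begin{equation}\label{std}
\|a(q)\psi\|\le\|q/\sqrt\omega\|\,\|H_f^{1/2}\psi\|,\qquad
\|a(q)^*\psi\|^2=\|a(q)\psi\|^2+\|q\|^2\|\psi\|^2 .
\end{equation}
Let $\theta\in\mathcal Q$ and $s\ge0$, and write $H_s=K+\zeta H_f+W$ with $\zeta=e^{-\theta}$, $v=gf^\theta$ and $W=\sigma_1(a(\bar v)+a(v)^*)$. We used three consequences of \eqref{std}.

\emph{Closedness and adjoint.} Since $\Re\zeta>0$, we have $\|W(K+\zeta H_f+r)^{-1}\|\to0$ as $r\to+\infty$. So for large $r$ the map $H_s+r:\cD_s\to\cH_s$ has a bounded inverse, and $H_s$ is closed. The same holds for $\bar H_s\psi:=\overline{H_s\bar\psi}$, which is obtained by replacing $\zeta,v$ with $\bar\zeta,\bar v$. Now $\bar H_s\subset H_s^*$, while $\bar H_s+r$ is surjective and $H_s^*+r$ is injective. Hence $\bar H_s=H_s^*$.

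\emph{Lower bound.} For a unit vector $\psi\in\cD_s$ and $y=\|H_f^{1/2}\psi\|$,
\[
\Re\langle\psi,H_s\psi\rangle\ge y^2\Re\zeta-2y\|v/\sqrt\omega\|\ge-\frac{\|v/\sqrt\omega\|^2}{\Re\zeta}=:b_0 .
\]

\emph{Analyticity.} The functions $f^\theta$ and $f^\theta/\sqrt\omega$ are pointwise analytic in $\theta\in\mathcal Q$ and are dominated by a fixed square-integrable function. So they are analytic with values in $L^2(\R^3)$. The operator $W$ is linear in $v$. By \eqref{std}, $(g,\theta)\mapsto H_s$ is therefore analytic with values in the bounded operators from $\cD_s$, with the graph norm of $H_f$, to $\cH_s$.

\end{document}
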